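\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\renewcommand{\a}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Generalized derivative Schr\"odinger equation]{On the generalized derivative Schr\"odinger equation without a non-vanishing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linares, Ponce and Santos solved the initial value problem for
\[
\p_tu=i\p_x^2u+\mu|u|^{\a}\p_xu,\qquad x\in\R,\quad 0<\a<1,\quad |\mu|=1,
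\]
for very regular data satisfying a pointwise lower bound. We determine when that bound can be dropped. We prove local well-posedness for arbitrary data in $H^s\cap L^2(|x|^{2m}dx)$ when $1/\a<m\le s<5/2+\a$, with Lipschitz dependence in $L^2$. We show that this fails if $1\le s<1/\a$ or $s\ge 5/2+\a$. Hence such a theory exists in these spaces exactly when $\a>(\sqrt{41}-5)/4$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem (IVP) for the generalized derivative nonlinear Schr\"odinger equation
\begin{equation}\label{gdnls}
\begin{cases}
\p_tu=i\p_x^2u+\mu|u|^{\a}\p_xu, \qquad x,t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $u$ is complex valued, $\mu\in\C$, $|\mu|=1$, and $0<\a<1$.

For $\a=2$ and real $\mu$, \eqref{gdnls} is a form of the integrable derivative Schr\"odinger equation, which is globally well-posed in $H^{1/2}$ \cite{BP}. For real $\mu$ and every $\a>0$ there is a two-parameter family of solitary waves, see \cite{LSS}.

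The problem becomes harder as $\a$ decreases, because $|u|^\a$ decays more slowly and is rougher at the zeros of $u$. Let $\mu$ be real. Santos \cite{Santos} treated small data in weighted spaces for $1<\a<2$. Hayashi and Ozawa \cite{HO} proved local well-posedness in $H^2$ for $\a\ge1$ and constructed weak $H^1$ solutions for $\a<2$. Pineau and Taylor \cite{PT1} proved local well-posedness in $H^s$ for $1<\a<2$, $2-\a/2<s<2\a$, and global well-posedness for $\sqrt3<\a<2$, $1\le s<2\a$. For smooth nonlinearities, Kondo and Okamoto \cite{KO} recently characterized well-posedness in $H^s$, $s>5/2$.

For $\a<1$ the coefficient $|u|^\a$ is not a Lipschitz function of $u$. To our knowledge, the only well-posedness results in this range are those of Linares, Ponce and Santos \cite{LPS1,LPS2}. Following Cazenave and Naumkin \cite{CN}, they avoid the zeros of $u$ by assuming
\begin{equation}\label{lower}
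0<\lambda\le\jp{x}^{m_0}|u_0(x)|\le C\quad\text{for all }x\in\R,\qquad m_0=[2/\a+1].
\end{equation}
The main theorem of \cite{LPS2} gives local well-posedness for data of any size which satisfy \eqref{lower}, lie in $H^s$ for some $s>m_0+2$, and have a number of derivatives in $L^2(\jp x^{2m_0}dx)$. This excludes every Schwartz function and every solitary wave.

We remove \eqref{lower} and work in the spaces
\[
Z_{s,m}=H^s(\R)\cap L^2(\jp x^{2m}dx),\qquad \|f\|_{Z_{s,m}}=\|f\|_{H^s}+\|\jp x^mf\|_2 .
\]
We take $0\le m\le s$, the range in which the free Schr\"odinger group preserves them. A solution is a function in $L^\infty([0,T]:H^1)$ which satisfies the integral form of \eqref{gdnls}.

\begin{theorem}\label{main}
Let $0<\a<1$, $|\mu|=1$ and
\begin{equation}\label{range}
\frac1\a<m\le s<\frac52+\a .
\end{equation}
For every $R>0$ there are $T,M,C>0$ with the following properties. If $\|u_0\|_{Z_{s,m}}\le R$, the IVP \eqref{gdnls} has a solution
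\[
u\in C([0,T]:Z_{s,m}),\qquad \sup_{[0,T]}\|u(t)\|_{Z_{s,m}}\le M,
\]
which is unique in $L^\infty([0,T]:Z_{s,m})$. The map $u_0\mapsto u$ is continuous from this ball into $C([0,T]:Z_{s,m})$, and any two of these solutions satisfy
\begin{equation}\label{lip}
\sup_{[0,T]}\|u(t)-\tilde u(t)\|_2\le C\|u(0)-\tilde u(0)\|_2 .
\end{equation}
\end{theorem}

Neither bound on $s$ can be improved.

\begin{theorem}\label{sharp}
Let $0<\a<1$ and $|\mu|=1$.

{\rm(i)} If $u_0\in C_c^\infty(\R)$ equals $cx$ near $x=0$, with $c\ne0$, there is no solution in $C([0,T]:H^{5/2+\a})$ for any $T>0$.

{\rm(ii)} If $\mu\notin\R$ and $1\le s<1/\a$, then for a dense set of $u_0\in Z_{s,s}$ there is no solution in $L^\infty([0,T]:H^s)$ for any $T>0$.

{\rm(iii)} If $\mu=\pm1$ and $1\le s<1/\a$, there are no $R,T,M,C>0$ such that all data with $\|u_0\|_{Z_{s,s}}\le R$ have solutions on $[0,T]$ which are bounded by $M$ in $H^s$ and satisfy \eqref{lip}.
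\end{theorem}

The two thresholds cross at the positive root of $\a(5/2+\a)=1$. This gives the following.

\begin{corollary}\label{cor}
Let $0<\a<1$ and $|\mu|=1$. The conclusions of Theorem \ref{main} hold in some space $Z_{s,m}$ with $s\ge1$, $0\le m\le s$, if and only if
\[
\a>\a_*=\frac{\sqrt{41}-5}{4}=0.3507\ldots
\]
If $\a\le\a_*$ and $\mu\notin\R$, each of these spaces contains data with no solution in $C([0,T]:H^s)$ for any $T>0$.
\end{corollary}

\begin{remark}
(a) For $\a>\a_*$ and $m$ close to $1/\a$, Theorem \ref{main} covers all the data of \cite{LPS2}, all Schwartz functions and all the solitary waves. For $\a>1/2$ one may take $s=m=2$. The higher regularity obtained in \cite{LPS2} cannot hold without \eqref{lower}, by Theorem \ref{sharp}(i).

(b) The bound $s>1/\a$ has a simple meaning. A wave of frequency $N$ and amplitude $N^{-s}$ acts on itself at the rate $N|u|^\a=N^{1-s\a}$.

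(c) For the semilinear equation with nonlinearity $|u|^{p-1}u$, Pineau and Taylor \cite{PT2} identified $s=p+5/2$ as the upper threshold. Our bound $5/2+\a$ is its analogue. The use of a simple zero as an obstruction to regularity goes back to \cite{CDW}.

(d) Some decay is to be expected for non-real $\mu$, in view of Mizohata's condition \cite{Miz}. We do not claim that $m>1/\a$ is the optimal weight.

(e) The endpoint $s=1/\a$ is left open for $\a>\a_*$. For real $\mu$ and $s<1/\a$ we disprove \eqref{lip}, but we do not decide whether uniqueness or continuous dependence fails. Global existence is not addressed.
\end{remark}

The difference of two solutions sees the singular potential $V[u]=|u|^{\a-1}|\p_xu|$. It is known that $V[u]$ is locally integrable when $u\in C^{1/\a}$ \cite{CJS,GG}. Our main tool, Lemma \ref{sub}, is a weighted estimate in terms of the Littlewood--Paley pieces of $u$, which can be combined with dispersive bounds. Its proof counts oscillations by piecewise polynomial approximation, a device from nonlinear approximation theory \cite{DeV}.

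The loss of one derivative is handled by an exponential weight as in Doi \cite{Doi}. The weight is built from the solution itself, as in the bilinear virial identities of \cite{PV}. To reach $s<5/2+\a$ we estimate second differences in time. Trading space regularity for time regularity is an idea of Kato \cite{Kato}, developed in \cite{PT1,PT2}.

For Theorem \ref{sharp}(ii) and (iii) we approximate a high frequency wave packet by a solution of a semilinear equation. See \cite{BL,CCT} for related decoherence arguments, and \cite{KO} for non-existence on a dense set when the nonlinearity is smooth.

Section 2 contains the linear estimates and Section 3 the nonlinear ones. Theorems \ref{main} and \ref{sharp} are proved in Sections 4 and 5.

\subsection{Notation}
We write $\jp x=(1+x^2)^{1/2}$, $F(u)=|u|^\a u_x$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. We set $V[u]=0$ where $u=0$. The symbol $O(f)$ denotes a function bounded pointwise by a multiple of $f$. The letter $\delta$ denotes a positive number which may decrease from line to line.

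Frequencies $K,L,N\ge1$ are dyadic. Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $\Lambda\ge1$ let $P_{\le\Lambda}$ have symbol $\chi(\xi/\Lambda)$. Put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. We split $P_N=P_N^++P_N^-$ by the sign of the frequency, with $P_1^\pm=P_1/2$. These operators are uniformly bounded on Lebesgue spaces with weights $\jp x^a$. Let
\[
\eta_N(x)=N\jp{Nx}^{-4},\qquad S_Kf(x)=\sup_{|y-x|\le2/K}|f(y)|,\qquad |f|_N=\|f\|_2+N^{-1}\|f_x\|_2 .
\]
For $K\le N$ and $\omega=\jp x^a$ one has the elementary bounds
\begin{equation}\label{S}
\begin{gathered}
\|\omega S_Nf\|_2\lesssim\|\omega f\|_2+N^{-1}\|\omega f_x\|_2,\\
\|S_Kf\|_2\lesssim(N/K)^{1/2}\|S_Nf\|_2,\qquad \|S_Kf\|_\infty\lesssim K^{1/2}\|S_Kf\|_2 .
\end{gathered}
\end{equation}
The exponents $q=2/(1-\a)$ and $p=4/(2-\a)>2$ are fixed throughout.

We use three standard facts. The first is the Strichartz estimate $\|e^{it\p_x^2}f\|_{L^r_tL^a_x}\lesssim\|f\|_2$ for $2/r+1/a=1/2$, $2\le a\le\infty$, with its inhomogeneous form. The second is the local smoothing effect $e^{it\p_x^2}:L^2\to L^2_{loc}(\R:H^{1/2}_{loc})$. See \cite{LP} for both. The third is the Christ--Kiselev lemma \cite{CK}: if an integral operator in time is bounded from $L^a(X)$ to $L^b(Y)$, with $a<b$ and $X,Y$ Banach spaces, then so is its restriction to $t'<t$.

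\section{Linear Estimates}

In Sections 2--4 we assume \eqref{range} and write $Z=Z_{s,m}$. Then $\a>1/3$, so we can fix $\gamma$ with
\begin{equation}\label{gamma}
\Big(\frac12-\a\Big)_+<\gamma<\frac{1-\a}4 .
\end{equation}
We treat \eqref{gdnls} together with its regularizations
\begin{equation}\label{reg}
u_t=iu_{xx}+\mu\,\Pi F(u),\qquad \Pi=I\ \text{ or }\ \Pi=P_{\le L}.
\end{equation}
All estimates are uniform in $L$. We begin with an interpolation inequality of a familiar type, compare \cite{NP}.

\begin{lemma}\label{interp}
If $\sigma\ge1$, $\omega>0$ and $|\omega'|\lesssim\omega$, then
\[
\|\omega^{1-1/\sigma}f_x\|_2\lesssim\|\omega f\|_2^{1-1/\sigma}\|f\|_{H^\sigma}^{1/\sigma}.
\]
\end{lemma}

\begin{proof}
Let $\chi_k$, $k\in\Z$, be the integer translates of a test function, with $\sum\chi_k=1$. Multiply $\|(\chi_kf)_x\|_2\le\|\chi_kf\|_2^{1-1/\sigma}\|\chi_kf\|_{H^\sigma}^{1/\sigma}$ by $\omega(k)^{1-1/\sigma}$, square, and sum using H\"older's inequality.
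\end{proof}

If $\|u\|_Z\le M$, Lemma \ref{interp} bounds $\|\jp x^{m-1}u_x\|_2$, and hence $\|\jp x^{m-1/2}u\|_\infty$. Since $m\a>1$, we get
\begin{equation}\label{weights}
\|\jp x^{m-1}u_x\|_2+\|\jp x^{m-1/2}F(u)\|_2+\|\jp x^mF(u)\|_{q'}\le C(M).
\end{equation}

Waves of frequency $N$ will be measured in the norm
\[
\begin{aligned}
[\zeta]_N=\|\zeta\|_2+\|S_N\zeta\|_q
&+\sum_{K\le N}(N/K)^{\gamma}\|\jp{x/K}^{-1}S_K\zeta\|_q\\
&+\sum_{K\le N}(N/K)^{2\gamma}\|\jp{x/K}^{-1}S_N\zeta\|_q .
\end{aligned}
\]
This norm is increasing in $|\zeta|$. Translation by $y$ multiplies it by at most $C\jp y$. From this and \eqref{S},
\begin{equation}\label{prop}
[\eta_N*|\zeta|]_N\lesssim[\zeta]_N,\qquad [\zeta]_N\lesssim N^{1/2+\gamma}|\zeta|_N .
\end{equation}

\begin{lemma}\label{free}
If $\hat f$ is supported in $N/4\le|\xi|\le4N$, then $\|[e^{it\p_x^2}f]_N\|_{L^p(0,1)}\lesssim\|f\|_2$.
\end{lemma}

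\begin{proof}
Let $\zeta=e^{it\p_x^2}f$ with $\|f\|_2=1$, and let $I$ be an interval with $|I|\ge1/N$. The kernel $k(x,t)$ of the frequency localized group satisfies $|k|\lesssim|t|^{-1/2}$. By non-stationary phase, $|k|\lesssim N(N^2|t|)^{-2}$ when $|x|\le|I|$ and $|t|\ge C|I|/N$. Thus $\int\sup_{|x|\le|I|}|k|\,dt\lesssim(|I|/N)^{1/2}$. The $TT^*$ argument gives $\|\zeta\|_{L^2_tL^\infty(I)}\lesssim(|I|/N)^{1/4}$.

Take $|I|=4/K$ and $|I|=4/N$, and integrate over the center of $I$:
\[
\|\jp{x/K}^{-1}S_K\zeta\|_{L^2_{x,t}}\lesssim(K/N)^{1/4},\qquad
\|\jp{x/K}^{-1}S_N\zeta\|_{L^2_{x,t}}\lesssim(K/N)^{1/2}.
\]
Also $\|S_N\zeta\|_{L^\infty_tL^2_x}+\|\zeta\|_{L^4_tL^\infty_x}\lesssim1$. Now use
$\|g\|_{L^p_tL^q_x}\le\|g\|_{L^2_{x,t}}^{1-\a}\|g\|_{L^4_tL^\infty_x}^\a$. The sums over $K$ converge because $\gamma<(1-\a)/4$.
\end{proof}

\begin{lemma}\label{linear}
Let $1\le R\le M$, and let $T\le T_0(M)$ be small. Let $u$ solve \eqref{reg} on $[0,T]$ with $\|u(0)\|_Z\le R$ and $\|u\|_{L^\infty_TZ}\le M$. Suppose that $z\in C^1(I:L^2)$, $I=[t_0,t_1]\subset[0,T]$, has Fourier support in that of $P_N^+$ or $P_N^-$, and that
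\[
z_t=iz_{xx}+\mu|u|^\a\p_x\Pi z+f,\qquad |\langle f(t),\zeta\rangle|\le B(t)[\zeta]_N\quad\text{for all }\zeta\in H^1 .
\]
Then
\[
\|z\|_{L^\infty_IL^2}+\|[z]_N\|_{L^p_I}\le C(R)\|z(t_0)\|_2+C(M)\|B\|_{L^{p'}_I}.
\]
\end{lemma}

\begin{proof}
Implicit constants in this proof do not depend on $R$ or $M$. For $N\le N_0(M)$ the claim follows from \eqref{prop} and Gronwall's inequality, if $T$ is small. So let $N$ be large. By reflection we may assume that the frequencies are positive.

Put $\Lambda=N^{1/(m\a)}=o(N)$ and $v=P_{\le\Lambda}u$. Write $\mu|u|^\a=b+b'$ with $|b|\le|v|^\a$ and $|b'|\le|u-v|^\a$. Then $\|b'\|_{2/\a}\le C(M)N^{-1}$, so
\[
|\langle b'\p_x\Pi z,\zeta\rangle|\le C(M)\|z\|_2\|\zeta\|_q .
\]
This term may be added to $f$, since the resulting increase of $B$ is absorbed for small $T$. We therefore replace $\mu|u|^\a$ by $b$.

\emph{Step 1: the weight.} Let $\sigma=m-1/2<3$ and
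\[
D=\jp x^{2\sigma}|v|^2,\qquad \rho=\eta_\Lambda*D+\jp x^{-2\sigma\a/(2-\a)},\qquad \phi(x,t)=\int_{-\infty}^x\rho\,dy .
\]
The last term in $\rho$ is integrable because $m\a>1$. Since $v=P_{\le2\Lambda}v$,
\begin{equation}\label{bern}
\jp x^{2\sigma}\big(|v|^2+\Lambda^{-2}|v_x|^2\big)\lesssim\eta_\Lambda*D .
\end{equation}
Young's inequality then gives $|b|\lesssim\rho$. By \eqref{reg} and \eqref{weights},
\[
\big\|D_t+2\p_x\big(\jp x^{2\sigma}\Im(\bar vv_x)\big)\big\|_1\le C(M).
\]
We combine this with \eqref{bern} and $\eta_\Lambda*\eta_\Lambda\lesssim\eta_\Lambda$. For small $T$ we obtain
\[
0\le\phi\le C(R),\qquad |\phi_t|\le C\Lambda\rho+C(M),\qquad \rho\le C(R)\Lambda .
\]
Moreover $|\rho_x|\lesssim\Lambda\rho$ and $\rho(x)\lesssim\jp{\Lambda(x-y)}^6\rho(y)$.

\emph{Step 2: the energy estimate.} In this step the Fourier support of $z$ may be $[N/4,4N]$. Let $\omega=e^{-\kappa\phi}$ and $\theta=(\omega\rho)^{1/2}$, where $\kappa\ge1$ is chosen below. By Step 1,
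\[
|\theta(x)-\theta(y)|\le C(R,\kappa)\,\Lambda|x-y|\jp{\Lambda(x-y)}^3\theta(y).
\]
If $A$ has symbol $a(\xi/N)$, with $a$ in a bounded set of $C_c^\infty$, it follows that $\|[\theta,A]z\|_2\le C(R,\kappa)\Lambda N^{-1}\|\theta z\|_2$.

On $[N/4,4N]$ we can write $\xi=Na(\xi/N)$ with $a\ge1/8$ everywhere and $a-1\in C_c^\infty$. On the same interval the symbol of $N^{-1}\p_x\Pi$ agrees with that of such an $A$. So for large $N$,
\begin{equation}\label{gard}
\int\theta^2\Im(\bar zz_x)\,dx\ge\frac N{16}\|\theta z\|_2^2,\qquad \|\theta\,\p_x\Pi z\|_2\le CN\|\theta z\|_2,
\end{equation}
where $C$ is independent of $\kappa$, $R$ and $M$. Therefore
\[
\begin{aligned}
\frac d{dt}\int\omega|z|^2&=\int\omega_t|z|^2-2\kappa\int\theta^2\Im(\bar zz_x)+2\Re\langle b\,\p_x\Pi z+f,\omega z\rangle\\
&\le\Big(C\kappa\Lambda-\frac{\kappa N}8+CN\Big)\|\theta z\|_2^2+\kappa C(M)\|z\|_2^2+2B[z]_N .
\end{aligned}
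\]
Fix $\kappa$ large in terms of $C$, then $N_0$ large, then $T$ small. Since $C(R)^{-1}\le\omega\le1$,
\begin{equation}\label{energy}
\|z\|_{L^\infty_IL^2}^2+N\|\rho^{1/2}z\|_{L^2_IL^2}^2\le C(R)\big(\|z(t_0)\|_2^2+\|B\|_{L^{p'}_I}\|[z]_N\|_{L^p_I}\big).
\end{equation}

\emph{Step 3: conclusion.} Let $\tilde P$ be a smooth multiplier supported in $[N/4,4N]$ with $\tilde Pz=z$. Step 2 applies also with $b=f=0$. It shows that
\[
\|\rho^{1/2}e^{it\p_x^2}\tilde Pg\|_{L^2_IL^2}\le C(R)N^{-1/2}\|g\|_2 .
\]
Apply $\tilde P$ to Duhamel's formula for $z$. Use the dual of the last bound for $b\,\p_x\Pi z$, the dual of Lemma \ref{free} for $f$, and Lemma \ref{free} itself for the output. The Christ--Kiselev lemma applies because $p'<2<p$. With \eqref{gard} we get
\[
\|[z]_N\|_{L^p_I}\le C(R)\big(\|z(t_0)\|_2+N^{1/2}\|\rho^{1/2}z\|_{L^2_IL^2}+\|B\|_{L^{p'}_I}\big).
\]
Together with \eqref{energy}, this proves the lemma.
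\end{proof}

\section{Nonlinear Estimates}

For a function $v$ put $v_K=P_Kv$ and $v_K^*=\sum_{k=0}^5K^{-k}S_K(\p_x^kv_K)$. By \eqref{S},
\begin{equation}\label{star}
\|v_K^*\|_2\lesssim K^{-s}\|v\|_Z,\qquad \|\jp{x/K}^mv_K^*\|_2\lesssim K^{-m}\|v\|_Z .
\end{equation}
The next lemma controls the set where $v$ is small compared with one of its derivatives. It replaces the hypothesis \eqref{lower}.

\begin{lemma}\label{sub}
Let $j\in\{1,2\}$, $\beta>1/3$ and $\eps>0$. Let $v\in H^j$, $\ell>0$, and let $\zeta\ge0$ be continuous. Then
\[
\int_{\{|v|<\ell^j|\p_x^jv|\}}|v_x|\,|\p_x^jv|^{\beta-1}\zeta
\lesssim\sum_K\lambda_K\max\Big(\ell K,\frac1{\ell K}\Big)^{\eps}\int(K^jv_K^*)^\beta S_K\zeta ,
\]
where $\lambda_K=\min(\ell K,1)$ if $j=1$ and $\lambda_K=\ell^2K$ if $j=2$. The constant depends only on $\beta$ and $\eps$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may replace $v$ by a finite sum $\sum_{K\le L}v_K$. Let $J$ range over the dyadic intervals of length $1/K$, $1\le K\le L$. Let $3J$ be the closed concentric interval of triple length. At each scale take a partition of unity $\chi_J$, supported in $3J$, with $|\p_x^k\chi_J|\lesssim K^k$. Put
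\[
v_J=\chi_Jv_K,\qquad d_K=\max\Big(\ell K,\frac1{\ell K}\Big)^{\eps/\beta},\qquad
b_J=d_KK^j\sum_{k=0}^5K^{-k}\sup_{3J}|\p_x^kv_K| .
\]
Then $\sum_Kd_K^{-1}\lesssim1$, and $b_J\le d_KK^jv_K^*$ on $J$.

Fix a measurable set $\Omega$ and a number $A>0$. Let $\mathcal J(\Omega)$ consist of the $J$ such that $3J$ meets $\Omega$. The function $\tilde v=\sum_{J\in\mathcal J(\Omega)}v_J$ agrees with $v$, together with all derivatives, at each point of $\Omega$. Call $J$ \emph{large} if $b_J>cA$, where $c>0$ is a small constant. There are finitely many large $J$. Put
\[
n=\sum_{J\in\mathcal J(\Omega),\ J\text{ large}}(b_J/A)^{1/3},\qquad
G_A=\{A\le|\p_x^jv|<2A,\ |v|<\ell^j|\p_x^jv|\}.
\]
We claim that
\begin{equation}\label{count}
\int_{\Omega\cap G_A}|v_x|\lesssim\ell^jA\,n .
\end{equation}

If $J$ is not large, then $|\p_x^jv_J|\lesssim cA/d_K$. If $J$ is large, Taylor's formula approximates $\p_x^jv_J$ within $cA/d_K$ by a piecewise quadratic function supported in $3J$, with $O((b_J/A)^{1/3})$ pieces. Summing over $J$, and taking $c$ small, we obtain a piecewise quadratic function $\pi$ such that $|\p_x^j\tilde v-\pi|\le A/100$. It has $O(n)$ pieces and vanishes outside them.

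Cover the annulus $\{A\le|w|\le2A\}$ by $O(1)$ discs of radius $A/100$, with centers $w_0$ in the annulus. For each center, the set $\{|\pi-w_0|\le A/50\}$ is a union of $O(n)$ intervals. These intervals cover $\Omega\cap G_A$.

On such an interval $I$ we have $|\p_x^j\tilde v-w_0|\le3A/100$. Let $e_\pm=e^{\pm i\pi/4}w_0/|w_0|$ and $f_\pm=\Re(\bar e_\pm\tilde v)$. Then $\p_x^jf_\pm>0$ on $I$, so each $f_\pm$ has at most two intervals of monotonicity there. Since $|\tilde v_x|\le|f_+'|+|f_-'|$ and $|f_\pm|\le|\tilde v|$,
\[
\int_{I\cap\{|\tilde v|\le2\ell^jA\}}|\tilde v_x|\le16\,\ell^jA .
\]
This proves \eqref{count}.

Multiply \eqref{count} by $A^{\beta-1}$ and sum over $A\in2^\Z$. Since $\beta>1/3$,
\begin{equation}\label{ind}
\int_{\Omega\cap\{|v|<\ell^j|\p_x^jv|\}}|v_x|\,|\p_x^jv|^{\beta-1}\lesssim\sum_{J\in\mathcal J(\Omega)}\ell^j\,b_J^\beta .
\end{equation}

When $j=1$ we can replace $\ell$ on the right by $\min(\ell,|J|)$. Indeed, for each $A$, first remove from $\Omega$ the intervals $3J$ with $J\in\mathcal J(\Omega)$ large and $|J|<\ell$. Each of them contributes $O(A^\beta|J|)$ to the integral of $|v_x|^\beta$ over $G_A$. These contributions sum in $A$ to $O(b_J^\beta|J|)$. When \eqref{count} is applied to the remaining set, these $J$ no longer appear in $n$.

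Finally take $\Omega=\{\zeta>t\}$ and integrate in $t>0$. The term of $J$ acquires the factor $\sup_{3J}\zeta\le\inf_JS_K\zeta$, and the lemma follows.
\end{proof}

From here to the end of Section 4, implicit constants may depend on the bound $M$ for the norms in $Z$.

\begin{lemma}\label{V}
Let $\|v\|_Z\le M$, and let $f,\zeta$ be continuous. Then
\begin{gather}
\int V[v]\,|f|\,|\zeta|\lesssim N^{-\delta}\|S_Nf\|_2\,[\zeta]_N,\label{V1}\\
\|\eta_N*(V[v]|f|)\|_2\lesssim N^{1/2+\gamma}\|S_Nf\|_2 .\label{V2}
\end{gather}
If $Q$ is convolution with a kernel $k=O(N\jp{Nx}^{-8})$, and $f\in L^2$, then
\begin{equation}\label{comm}
|\langle[Q,|v|^\a]f,\zeta\rangle|\lesssim N^{-1-\delta}\|f\|_2\,[\zeta]_N .
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality and \eqref{star},
\begin{equation}\label{W}
W_K:=\|K(v_K^*)^\a S_K\zeta\|_2\lesssim K^{1-m\a}\min(1,K/N)^\gamma[\zeta]_N .
\end{equation}
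The left side of \eqref{V1} is at most a constant times $\sum_{\ell\in2^\Z}I_\ell$, where
\[
I_\ell=\ell^{\a-1}\int_{\{|v|<\ell|v_x|\}}|v_x|^\a|f||\zeta| .
\]
Let $\Gamma(\lambda)=\min(\lambda^{1-\eps},\lambda^\eps)$, with $\eps$ small. We use Lemma \ref{sub} with $j=1$ in two ways: with $\beta=2\a$ after the Cauchy--Schwarz inequality, and directly with $\beta=\a$. This gives
\[
\begin{aligned}
I_\ell&\lesssim\|f\|_2\sum_K(\ell K)^{\a-1}\Gamma(\ell K)^{1/2}W_K,\\
I_\ell&\lesssim\sum_K(\ell K)^{\a-1}\Gamma(\ell K)\|S_Kf\|_2W_K .
\end{aligned}
\]
Use the first bound for $\ell\ge1/N$. Use the second, with \eqref{S}, for $\ell<1/N$. The result is
\[
\sum_\ell I_\ell\lesssim\|S_Nf\|_2\sum_K\max(1,N/K)^{(1/2-\a)_++\eps}\,W_K .
\]
Now \eqref{V1} follows from \eqref{W}, \eqref{gamma} and $m\a>1$. Estimate \eqref{V2} follows from \eqref{V1} by duality and \eqref{prop}.

In particular $V[v]$ is locally integrable. Approximating $|v|^\a$ by $(\eps+|v|^2)^{\a/2}$, we see that $\big||v(x)|^\a-|v(y)|^\a\big|$ is bounded by the integral of $V[v]$ between $x$ and $y$. For $x'$ between $x$ and $y$ we have $|k(x-y)|\lesssim N^{-1}\eta_N(x-x')\eta_N(x'-y)$. Hence the left side of \eqref{comm} is at most
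\[
CN^{-1}\int V[v]\,(\eta_N*|f|)\,(\eta_N*|\zeta|),
\]
and \eqref{V1} and \eqref{prop} apply.
\end{proof}

We record some pointwise facts. Since $\big||a|^\a-|b|^\a\big|\le|a|^{\a-1}|a-b|$,
\begin{equation}\label{diff}
F(a)-F(b)=|b|^\a(a-b)_x+O(V[a]\,|a-b|).
\end{equation}
Given functions $v,g$ and $u^j$, $j=-1,0,1$, let $r^j=u^j-v-jg$. Put $c_{\pm1}=1$ and $c_0=-2$. Then \eqref{diff} gives
\begin{equation}\label{second}
\sum_jc_jF(u^j)=E+\sum_jc_j|v+jg|^\a r^j_x+O\Big(\sum_jV[u^j]|r^j|\Big),
\end{equation}
where $E=F(v+g)-2F(v)+F(v-g)$. Taylor's formula yields
\begin{equation}\label{E}
|E|\lesssim|v_x|\Theta(|g|)+|g|^\a|g_x|,\qquad \Theta(\lambda)=\min(\lambda^\a,|v|^{\a-2}\lambda^2).
\end{equation}
The function $\Theta$ is increasing, $\Theta(2\lambda)\le4\Theta(\lambda)$, and
\begin{equation}\label{Theta}
\Theta(\lambda)\le|v|^{\a-1}\lambda,\qquad \Theta(\lambda)\lesssim\lambda^\a\sum_{k\ge0}2^{k(\a-2)}\mathbf 1_{\{|v|<2^k\lambda\}} .
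\end{equation}

\begin{lemma}\label{Freg}
There is $\nu\ge0$ with $\nu>s-2$, and with $\nu>1/2$ if $s\ge2$, such that $\|F(u)\|_{H^\nu}\lesssim1$ whenever $\|u\|_Z\le M$.
\end{lemma}

\begin{proof}
For $s<2$ take $\nu=0$. Let $s\ge2$ and $N\ge2$. Apply \eqref{second} with $u^j=u(\cdot+j/N)$, $v=u$ and $g=u_x/N$. The left side is the multiplier $2\cos(\xi/N)-2$ applied to $F(u)$, and this multiplier is bounded away from zero on the support of $P_N$. We have
\[
\|r^j_x\|_2\lesssim N^{-\min(2,s-1)},\qquad |r^j|_N\lesssim N^{-2},\qquad \big\||g|^\a g_x\big\|_2\lesssim N^{-1-\a}.
\]
Apply Lemma \ref{sub} with $j=1$, $\beta=2+2\a$ and $\zeta=1$. Since $\|Ku_K^*\|_\infty\lesssim1$ and $\|Ku_K^*\|_2\lesssim K^{-1}$,
\[
\int_{\{|u|<\ell|u_x|\}}|u_x|^{2+2\a}\lesssim\ell^{1-\eps}.
\]
By \eqref{Theta} this gives $\|u_x\Theta(|g|)\|_2\lesssim N^{-1/2-\a+\eps}$. Using \eqref{V2} for the last term of \eqref{second}, we obtain
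\[
\|P_NF(u)\|_2\lesssim N^{-\min(2,s-1)}+N^{-3/2+\gamma}+N^{-1/2-\a+\eps}.
\]
For small $\eps$, each of the three decay rates exceeds $\max(s-2,1/2)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that the high frequencies of a solution are controlled by those of its data.

\begin{proposition}\label{apriori}
Let $u,R,M,T$ be as in Lemma \ref{linear}. Then
\begin{equation}\label{tail}
\|P_Nu\|_{L^\infty_TL^2}\le C(R)\|P_Nu(0)\|_2+C(M)N^{-s-\delta}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $N\ge2$ and $P_N\Pi\neq0$. Let $h=N^{-2}$. By Duhamel's formula and Lemma \ref{Freg},
\begin{equation}\label{short}
\big\|P_N^\pm\big(u(t')-e^{i(t'-t)\p_x^2}u(t)\big)\big\|_2\lesssim N^{-2-\nu}\le N^{-s-\delta},\qquad |t'-t|\le2h .
\end{equation}
This settles the case $T\le2h$. Otherwise, for $t\in[h,T-h]$, put
\[
u^j=u(t+jh),\qquad z=P_N^\pm\sum_jc_ju^j .
\]
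The symbol $2\cos(h\xi^2)-2$ is bounded away from zero on the support of $P_N$. By \eqref{short}, $\|z(t)\|_2$ and $\|P_N^\pm u(t)\|_2$ are therefore comparable, with absolute constants, up to an error $C(M)N^{-s-\delta}$.

Let $Q=P_N^\pm\Pi$. Then $z_t=iz_{xx}+\mu Q\sum c_jF(u^j)$. By Lemma \ref{linear} and \eqref{short}, it suffices to prove at each time that
\begin{equation}\label{goal}
\Big|\Big\langle Q\sum_jc_jF(u^j)-|u|^\a\p_x\Pi z,\ \zeta\Big\rangle\Big|\lesssim N^{-s-\delta}[\zeta]_N .
\end{equation}
Call a function $\mathcal E$ \emph{admissible} if $\int|\mathcal E||\zeta|\lesssim N^{-s-\delta}[\zeta]_N$ for all $\zeta\in H^1$. By \eqref{prop}, $Q\mathcal E$ is then admissible too.

We use \eqref{second} with $v=P_{\le N}u(t)$. We take $g=hv_t$ if $s>2$, and $g=0$ if $s\le2$. By Lemma \ref{Freg}, $u_t$ is bounded in $H^{s-2}$.

\emph{Step 1: $|r^j|_N\lesssim N^{-s}$.} The part $(I-P_{\le N})u^j$ of $r^j$ obeys this bound. If $s\le2$, the rest has $L^2$ norm at most $h\sup\|P_{\le N}u_t\|_2\lesssim N^{-s}$.

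If $s>2$, we need $\|P_{\le N}(u_t(t')-u_t(t))\|_2\lesssim N^{2-s}$ for $|t'-t|\le h$. The difference $d=u(t')-u(t)$ has $\|d\|_{H^{s-2}}\lesssim h$ and $\|d\|_{H^s}\lesssim1$. Hence
\[
\|P_{\le N}d_{xx}\|_2\lesssim N^{2-s},\qquad \|d_x\|_2\lesssim N^{-\min(2,s-1)},\qquad |d|_N\lesssim N^{-2}.
\]
By \eqref{diff} and \eqref{V2},
\[
\big\|P_{\le N}\big(F(u(t'))-F(u(t))\big)\big\|_2\lesssim\|d_x\|_2+N^{-3/2+\gamma}\lesssim N^{2-s}.
\]

\emph{Step 2: the terms containing $r^j$.} We have $\sum c_jr^j=\sum c_ju^j$ and $|v+jg|^\a=|u|^\a+O(|r^0|^\a+|g|^\a)$. So \eqref{second} becomes
\[
\sum_jc_jF(u^j)=|u|^\a\p_x\sum_jc_ju^j+E+O\Big(\sum_jV[u^j]|r^j|+(|r^0|^\a+|g|^\a)|r^j_x|\Big).
\]
Applying $Q$ to the first term gives $|u|^\a\p_x\Pi z+[Q,|u|^\a]\sum c_jr^j_x$. The commutator obeys \eqref{goal} by \eqref{comm} and Step 1. The terms $V[u^j]|r^j|$ are admissible by \eqref{V1}. Next,
\[
\int|r^0|^\a|r^j_x||\zeta|\le\|r^0\|_2^\a\|r^j_x\|_2\|\zeta\|_q\lesssim N^{1-s\a-s}[\zeta]_N,
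\]
and $s\a>1$. This completes the proof if $s\le2$.

Let $s>2$. We have $\|P_Ku_t\|_2\lesssim K^{2-s}$. By \eqref{weights} and Bernstein's inequality, $\|\jp x^mP_Ku_t\|_2\lesssim K^2$. So $\|\jp{x/K}^mP_Ku_t\|_2\lesssim K^{2-m}$, and
\begin{equation}\label{g}
\begin{aligned}
\big\||g|^\a\zeta\big\|_2&\lesssim\sum_{K\le N}(K/N)^{2\a}K^{-m\a}\|\jp{x/K}^{-1}\zeta\|_q\\
&\lesssim\sum_{K\le N}(K/N)^{2\a+2\gamma}K^{-m\a}[\zeta]_N\lesssim N^{-1-\delta}[\zeta]_N,
\end{aligned}
\end{equation}
because $2\a+2\gamma>1$ and $m\a>1$. Thus $|g|^\a|r^j_x|$ is admissible.

\emph{Step 3: the term $E$.} We use \eqref{E}. If $s\le3$, then $\|g_x\|_2\lesssim N^{1-s}$, and $|g|^\a|g_x|$ is admissible by \eqref{g}. If $s>3$, then $\a>1/2$ and $s<2+2\a$. In this case it is admissible because $\|g\|_2^\a\|g_x\|_2\lesssim N^{-2-2\a}$.

It remains to treat $|v_x|\Theta(|g|)$. Since $g=h(iv_{xx}+\mu P_{\le N}\Pi F(u))$ and $|F(u)|\lesssim|v_x|+|r^0_x|$,
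\[
|g|\lesssim h|v_{xx}|+h|v_x|+r',\qquad r'=h|r^0_x|+h|(I-P_{\le N}\Pi)F(u)| .
\]
The multiplier $I-P_{\le N}\Pi$ vanishes for $|\xi|\le N/4$. Apply \eqref{S} to each dyadic piece, and use $s-1>1/2$ and $\nu>\max(1/2,s-2)$. We get $\|S_Nr'\|_2\lesssim N^{-s}$. So $|v_x|\Theta(r')\le V[v]r'$ is admissible by \eqref{V1}.

For the other two terms, apply \eqref{Theta} and Lemma \ref{sub} with $j\in\{1,2\}$, $\beta=1+\a$ and $\ell^j=2^kh$. In both cases $\lambda_K\le2^khK$. Also $v_K=0$ for $K>2N$, and $\max(\ell K,1/(\ell K))\lesssim2^kN^2$ for $K\le2N$. The sum over $k$ converges for small $\eps$. By \eqref{star} and \eqref{W},
\[
\begin{aligned}
\int|v_x|\Theta(h|\p_x^jv|)|\zeta|&\lesssim N^{2\eps}\sum_{K\le2N}(K/N)^{2+2\a}\|v_K^*\|_2W_K\\
&\lesssim N^{2\eps}\sum_{K\le2N}(K/N)^{2+2\a+\gamma}K^{-s}K^{1-m\a}[\zeta]_N .
\end{aligned}
\]
Since $2+2\a+\gamma>5/2+\a>s$ and $m\a>1$, this is $O(N^{-s-\delta}[\zeta]_N)$ for small $\eps$. The proof of \eqref{goal} is complete.
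\end{proof}

\begin{proposition}\label{unique}
Let $u$ and $\tilde u$ solve \eqref{gdnls} on $[0,T]$, with norms at most $M$ in $L^\infty_TZ$. Then \eqref{lip} holds with $C=C(M,T)$.
\end{proposition}

\begin{proof}
By iteration we may assume that $T$ is small in terms of $M$. Put $w=u-\tilde u$, $w_K=P_Kw$, $a=|u|^\a$ and $Q=P_N^\pm$. By \eqref{diff}, the function $z=Qw$ solves $z_t=iz_{xx}+\mu az_x+\mu f$, where
\[
f=[Q,a]\p_xP_{\le8N}w+\sum_{K>8N}Q(a\,\p_xw_K)+Q\,O\Big(\sum_KV[\tilde u]|w_K|\Big).
\]
The terms with $K\le8N$ contribute at most $CN^{-\delta}\|w_K\|_2[\zeta]_N$ to $\langle f,\zeta\rangle$, by \eqref{comm} and \eqref{V1}.

For $K>8N$ let $\tilde P_K$ be a smooth real multiplier supported in $K/4\le|\xi|\le4K$, with $\tilde P_Kw_K=w_K$. Then $\tilde P_KQ=0$, so
\[
\langle Q(a\,\p_xw_K),\zeta\rangle=\langle\p_xw_K,[\tilde P_K,a]Q\zeta\rangle .
\]
Apply \eqref{comm} and \eqref{V1} at frequency $K$, with the roles of the two functions exchanged. Both terms containing $w_K$ are then at most $CK^{-\delta}\|\zeta\|_2[w_K]_K$.

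Thus Lemma \ref{linear} applies with $R=M$ and $B=C\sum_K(NK)^{-\delta}[w_K]_K$. Let
\[
X^2=\sum_N\big(\|w_N\|_{L^\infty_TL^2}+\|[w_N]_N\|_{L^p_T}\big)^2 .
\]
This is finite by \eqref{prop}, since $s>1/2+\gamma$. We obtain $X\lesssim\|w(0)\|_2+T^{1/p'-1/p}X$, and the result follows for small $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness and \eqref{lip} follow from Proposition \ref{unique}.

\emph{Existence.} Consider \eqref{reg} with $\Pi=P_{\le L}$ and data $P_{\le L}u_0$. This is an ordinary differential equation in the closed subspace of $Z$ of functions with Fourier support in $[-2L,2L]$. Its right side is Lipschitz on bounded sets, by \eqref{diff} and by \eqref{V2} applied to $\jp x^m$ times the difference. Let $u=u^L$ be its maximal solution. Enlarging $R$, we may assume that $R\ge1$ and $\|u(0)\|_Z\le R$.

Suppose that $\|u\|_{L^\infty_TZ}\le M$ and $T\le T_0(M)$. Use \eqref{tail} for $N>N_1$ and Duhamel's formula for $N\le N_1$. This gives
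\[
\|u\|_{L^\infty_TH^s}\le C(R)+C(M)(N_1^{-\delta}+TN_1^s).
\]
The function $U=\jp x^mu$ satisfies
\begin{equation}\label{U}
U_t-iU_{xx}=-i[\p_x^2,\jp x^m]u+\mu\jp x^m\Pi F(u).
\end{equation}
By \eqref{weights}, the right side is bounded in $L^\infty_T(L^2+L^{q'})$. The Strichartz estimates give $\|U\|_{L^\infty_TL^2}\le R+C(M)T^{1-\a/4}$.

Choose $M$ large in terms of $R$, then $N_1$ large, then $T$ small. The two bounds give $\|u\|_{L^\infty_TZ}\le M/2$. By continuity, $u^L$ exists on $[0,T]$ and is bounded by $M$ in $Z$, with $T$ and $M$ independent of $L$.

The embedding $Z\subset H^1$ is compact, and $\p_tu^L$ is bounded in $H^{-1}$. So a subsequence converges in $C([0,T]:H^1)$. The limit $u$ solves \eqref{gdnls} and is bounded by $M$ in $Z$. It satisfies \eqref{tail}, which shows that $u\in C([0,T]:H^s)$. By \eqref{U} and the Strichartz estimates, $\jp x^mu\in C([0,T]:L^2)$.

\emph{Continuous dependence.} Let $u_0^n\to u_0$ in the ball of radius $R$ of $Z$. By \eqref{lip}, $u^n\to u$ in $L^\infty_TL^2$. By \eqref{tail}, the high frequency tails of $u^n$ are uniformly small in $H^s$. Hence $u^n\to u$ in $L^\infty_TH^s$.

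Lemma \ref{interp} and $1/\a<m$ now give
\[
\jp x^{m-1}u^n_x\to\jp x^{m-1}u_x,\qquad \jp x^{1/\a}u^n\to\jp x^{1/\a}u\qquad\text{in }L^\infty_TL^2 .
\]
Since $\jp x^mF(u)=|\jp x^{1/\a}u|^\a\jp x^{m-1}u_x$, the right sides of \eqref{U} converge in $L^\infty_T(L^2+L^{q'})$. Therefore $\jp x^mu^n\to\jp x^mu$ in $L^\infty_TL^2$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

In this section $\a\in(0,1)$ is arbitrary.

\begin{proof}[Proof of {\rm(i)}]
Choose a real $\varphi\in C_c^\infty$ which is orthogonal to $1,y,y^2$ but not to $|y|^\a$. Let $\varphi_\lambda(x)=\lambda^{-1}\varphi(x/\lambda)$. Then $\|\varphi_\lambda\|_{H^{-5/2-\a}}\lesssim\lambda^{2+\a}$, and $\langle f,\varphi_\lambda\rangle=O(\lambda^3)$ for smooth $f$. By density, $\langle f,\varphi_\lambda\rangle=o(\lambda^{2+\a})$ as $\lambda\to0$, uniformly on compact subsets of $H^{5/2+\a}$. The same holds with $\varphi''$ in place of $\varphi$.

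Suppose that $u\in C([0,T]:H^{5/2+\a})$ is a solution. Pair the equation with $\varphi_\lambda$ and integrate over $0\le t\le\lambda^2$. The above gives
\[
\int_0^{\lambda^2}\langle F(u),\varphi_\lambda\rangle\,dt=o(\lambda^{2+\a}).
\]
On the other hand, $u_t$ is bounded and $u_x$ is continuous. So $u(\lambda y,t)=c\lambda y+O(\lambda^2)$ and $u_x(\lambda y,t)=c+o(1)$, for bounded $y$ and $t\le\lambda^2$. Hence the integral equals $\lambda^{2+\a}\big(c|c|^\a\int|y|^\a\varphi+o(1)\big)$. This is a contradiction.
\end{proof}

Now let $1\le s<1/\a$. For large $N$ define
\[
\lambda=N^{-\frac{1-s\a}{1-\a/4}},\qquad A=N^{-s}\lambda^{-1/4},\qquad h=\frac1{N\sqrt\lambda}.
\]
Then $\lambda\to0$, $h\to0$ and $NA^\a\lambda=1$. For a Schwartz function $\varphi$ put
\[
\varphi_N(x)=Ae^{iNx}\varphi\Big(\frac{x-N}{\sqrt\lambda}\Big),\qquad \omega(x)=\omega_N(x)=\operatorname{sech}(h(x-N)).
\]
We have $\|\varphi_N\|_2=N^{-s}\|\varphi\|_2$, and $\|\varphi_N\|_{Z_{s,s}}\le3\|\varphi\|_2$ for large $N$. Given a solution $u$, define $\Psi$ by
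\[
\omega u=Ae^{i(Nx-N^2t)}\Psi(y,\tau),\qquad y=\frac{x-N-2Nt}{\sqrt\lambda},\quad \tau=\frac t\lambda .
\]
Thus $\|\Psi(\tau)\|_2=N^s\|\omega u(t)\|_2$.

\begin{lemma}\label{limit}
Let $u_n$ be solutions of \eqref{gdnls} on $[0,T]$ with $\|u_n\|_{L^\infty_TH^s}\le M$. Suppose that $N=N_n\to\infty$ and $N^s\|\omega(u_n(0)-\varphi_N)\|_2\to0$. Then, along a subsequence, $\Psi_n(\tau)\rightharpoonup\psi(\tau)$ in $L^2$ for every $\tau\ge0$. Here $\psi$ is the unique solution in $C([0,\infty):L^2)\cap L^4_{loc}L^\infty$ of
\begin{equation}\label{nls}
\psi_\tau=i\psi_{yy}+i\mu|\psi|^\a\psi,\qquad \psi(0)=\varphi .
\end{equation}
Moreover $\sup_{\tau\ge0}\|\psi(\tau)\|_2\lesssim M$.
\end{lemma}

\begin{proof}
In the new variables $\omega=\operatorname{sech}(y/N+2\sqrt\lambda\,\tau)$, which tends to $1$ locally uniformly. Let $\psi_n=\Psi_n/\omega$. Since $NA^\a\lambda=1$,
\begin{equation}\label{Psi}
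\p_\tau\Psi_n=i\p_y^2\Psi_n+\mu\,\omega|\psi_n|^\a(i+h\p_y)\psi_n+G_n,
\end{equation}
where $G_n$ comes from $[\p_x^2,\omega]u_n$. By Lemma \ref{interp},
\[
Y_n:=\|\omega^{1-1/s}(i+h\p_y)\psi_n\|_2=N^{s-1}\|\omega^{1-1/s}\p_xu_n\|_2\lesssim M^{1/s}\|\Psi_n\|_2^{1-1/s}.
\]
From $|\omega'|\le h\omega$ and $|\omega''|\lesssim h^2\omega$ we get $\|G_n\|_2\lesssim\sqrt\lambda\,Y_n+N^{-2}\|\Psi_n\|_2$. Since $\omega\le1$ and $s\a<1$, we have $\omega^{1/s}|\psi_n|^\a\le|\Psi_n|^\a$. So the nonlinear term in \eqref{Psi} has $L^{q'}$ norm at most $\|\Psi_n\|_2^\a Y_n$.

Fix $\tau_0$ and let $X_n=\sup_{[0,\tau_0]}\|\Psi_n\|_2$, which is finite. The Strichartz estimates give
\[
X_n\le C(\tau_0,M,\varphi)\big(1+X_n^{\a+1-1/s}+X_n^{1-1/s}+N^{-2}X_n\big).
\]
Both exponents are less than $1$, so $X_n$ is bounded. Hence the forcing in \eqref{Psi} is bounded in $L^\infty([0,\tau_0]:L^2+L^{q'})$, and $G_n\to0$.

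By local smoothing, the dual Strichartz estimates and the Christ--Kiselev lemma, $\Psi_n$ is bounded in $L^2([0,\tau_0]:H^{1/2}_{loc})$. Also $\p_\tau\Psi_n$ is bounded in $L^\infty([0,\tau_0]:H^{-2})$. By the Aubin--Lions lemma and a diagonal argument, a subsequence converges to some $\psi$, strongly in $L^2_{loc}(dy\,d\tau)$ and weakly in $L^2$ at each time.

In $L^2_{loc}(dy\,d\tau)$ we then have $|\psi_n|^\a\to|\psi|^\a$ strongly. The bound on $Y_n$ gives $(i+h\p_y)\psi_n\rightharpoonup i\psi$ weakly. Thus $\psi$ solves \eqref{nls}. Its nonlinearity is in $L^\infty_{loc}L^{q'}$, so $\psi$ lies in the stated class by the Strichartz estimates. Uniqueness in that class follows from Gronwall's inequality.

Finally, $\||1+h\xi|^s\widehat\Psi_n(\tau)\|_2\lesssim\|\omega u_n\|_{H^s}\lesssim M$. Passing to the weak limit on bounded sets of $\xi$ gives the last assertion.
\end{proof}

The reflection $x\mapsto-x$ changes $\mu$ to $-\mu$. So we may assume that $\Im\mu<0$ in (ii) and that $\mu=1$ in (iii).

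\begin{proof}[Proof of {\rm(ii)}]
We first show that a solution of \eqref{nls} with $\varphi\ne0$ cannot be bounded in $L^2$ on $[0,\infty)$. This is an $L^2$ version of the Fujita-type theorem of \cite{CCDW}.

Suppose that it is bounded, and let $r=2+\a$. Since $\frac d{d\tau}\|\psi\|_2^2=2|\Im\mu|\,\|\psi\|_r^r$, the mass increases and $\int_0^\infty\|\psi\|_r^r\,d\tau<\infty$. For the operator $B=\chi(y/\varrho)P_{\le\Lambda}$ we have
\[
\frac d{d\tau}\|B\psi\|_2^2\ge-C\Lambda\varrho^{-1}\|\psi\|_2^2-C\|\psi\|_r^r .
\]
Choose $\tau_1$ with $C\int_{\tau_1}^\infty\|\psi\|_r^r\,d\tau\le\|\varphi\|_2^2/8$. Then fix $\Lambda$ so that $\|B\psi(\tau_1)\|_2^2\ge\|\varphi\|_2^2/2$ for all large $\varrho$. It follows that $\|B\psi\|_2^2\ge\|\varphi\|_2^2/4$ on $[\tau_1,\tau_1+c\varrho]$, with $c>0$ independent of $\varrho$. As $\|B\psi\|_2\lesssim\varrho^{1/2-1/r}\|\psi\|_r$, we get $\int_0^\infty\|\psi\|_r^r\,d\tau\gtrsim\varrho^{1-\a/2}$. This is false for large $\varrho$.

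Fix $0\ne\varphi\in C_c^\infty$ and an integer $k\ge1$. By Lemma \ref{limit} and the previous paragraph, for all sufficiently large $N$ no solution on $[0,1/k]$ satisfies both
\begin{equation}\label{both}
\|u\|_{L^\infty H^s}\le k\qquad\text{and}\qquad\|\omega_N(u(0)-2^{-k}\varphi_N)\|_2\le N^{-s-1}.
\end{equation}
Choose such an $N=N_k$ for each $k$, with $N_k\ge4N_{k-1}$ and $\|\varphi_{N_k}\|_{Z_{s,s}}\le3\|\varphi\|_2$. The functions
\[
u_0=f+\sum_{k\ge k_0}2^{-k}\varphi_{N_k},\qquad f\in C_c^\infty,\quad k_0\ge1,
\]
are dense in $Z_{s,s}$.

For large $k$, the function $u_0-2^{-k}\varphi_{N_k}$ is supported at distance at least $N_k/2$ from the point $N_k$. There $\omega_{N_k}\le2e^{-1/(2\sqrt\lambda)}$, which is smaller than any power of $1/N_k$. So a solution in $L^\infty([0,T]:H^s)$ with data $u_0$ would satisfy \eqref{both} on $[0,1/k]$ for large $k$. Hence no such solution exists.
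\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
For $\kappa>0$ let $Q_\kappa$ be the positive even solution of $Q''-\kappa Q+Q^{1+\a}=0$ which decays at infinity. It is a Schwartz function, and $Q_\kappa(y)=\kappa^{1/\a}Q_1(\sqrt\kappa\,y)$. The function $e^{i\kappa\tau}Q_\kappa$ solves \eqref{nls} with $\mu=1$.

Suppose that $R,T,M,C$ exist. Fix $\kappa$ so small that $3\|Q_\kappa\|_2<R$, and take $\kappa'\ne\kappa$ close to $\kappa$. Apply Lemma \ref{limit} to the solutions with data $(Q_\kappa)_N$ and $(Q_{\kappa'})_N$. By \eqref{lip} and weak lower semicontinuity,
\[
\|e^{i\kappa\tau}Q_\kappa-e^{i\kappa'\tau}Q_{\kappa'}\|_2\le C\|Q_\kappa-Q_{\kappa'}\|_2\qquad\text{for all }\tau\ge0 .
\]
At $\tau=\pi/|\kappa-\kappa'|$ the left side equals $\|Q_\kappa+Q_{\kappa'}\|_2$. Letting $\kappa'\to\kappa$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The range \eqref{range} is nonempty exactly when $\a>\a_*$. If $\a\le\a_*$, every $s\ge1$ satisfies $s<1/\a$ or $s\ge5/2+\a$. Theorem \ref{sharp} then applies, since $Z_{s,s}\subset Z_{s,m}$.
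\end{proof}

\end{document}
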